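\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Open Problem}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\hull}{\overline{\mathcal Q}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Reliability function and error exponent region of the\\
arbitrarily varying channel with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Communication with feedback and a random stopping time is studied for a channel
that may change arbitrarily, at every use, within a known finite family with
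positive transition probabilities. If the transmitter and the receiver share a
secret key, the reliability function is shown to be $B_*(1-R/C_*)$ at all rates
below the capacity $C_*$, with an explicit constant $B_*$. This extends
Burnashev's theorem to the arbitrarily varying channel. Deterministic codes
attain the same exponent at high rates, but can be strictly worse at low rates.
In the opportunistic problem, the error guarantee covers every state sequence
while the length of communication adapts to the channel. This problem is solved
for all rates and all key sizes, including no key: the optimal region is a
hyper-rectangle whose corner has a single-letter formula. Finally, one scheme is
shown to obey Burnashev's formula along every individual sequence of channels,
with a remainder of order $\sqrt{N\log N}$ over $N$ uses.
\end{abstract}

\section{Introduction}

The arbitrarily varying channel (AVC) of Blackwell, Breiman and
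Thomasian~\cite{BBT} is the time-varying counterpart of the compound channel.
Both are specified by a family $\cQ=\{Q_1,\dots,Q_L\}$ of distinct discrete
memoryless channels (DMCs) from $\cX$ to $\cY$. In a compound channel, one member
is selected once and for all. In an AVC, an unknown \emph{state sequence}
$s=(s_1,s_2,\dots)$ selects $Q_{s_t}$ for the $t$-th use. One may think of $s$ as
chosen by a jammer who knows the code and the message, but sees neither the
outputs nor any secret key. We ask how fast the probability of error can decay
when noiseless feedback is available. All transition probabilities are assumed to
be positive, and $|\cY|\ge2$.

The capacity of this channel is well understood. Let $\hull$ be the convex hull
of $\cQ$ and $C_Q$ the capacity of a DMC $Q$. With a key, the capacity
is~\cite{BBT}
\[
  C_*=\min_{Q\in\hull}C_Q .
\]
Ahlswede~\cite{Ahlswede73} and Ahlswede and Cai~\cite{AC} determined the capacity
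of deterministic codes with feedback. For a positive family it is again $C_*$,
because the channel noise, which both terminals see, can replace the key. Feedback
also allows the rate to follow the realized state
sequence~\cite{SF,ESSG,LF}.

Much less is known about error exponents. For a known DMC $Q$,
Burnashev~\cite{Burnashev} showed that the best exponent of variable length codes
at rate $R$ is
\[
  B_Q(1-R/C_Q),\qquad B_Q=\max_{x,x'}D\big(Q(\cdot|x)\,\|\,Q(\cdot|x')\big).
\]
Tchamkerten and Telatar~\cite{TT} found that this exponent survives channel
uncertainty for some compound families and not for others. Mahajan and
Tatikonda~\cite{MT} then proposed to measure performance \emph{opportunistically},
with one rate and one exponent for each member of the family. They gave an inner
bound on the resulting region and conjectured that the best exponents have the
product form $b_\ell(1-R_\ell/C_{Q_\ell})$. Universal variable length codes with
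non-vanishing error are studied in~\cite{YT}. In all of these works the channel
stays fixed. For the AVC, exponent bounds are available for fixed length random
codes~\cite{Ericson,HT}, but we know of no exact result for variable length codes.
Does Burnashev's theorem hold when the channel keeps changing? If so, can feedback
replace the key at the level of exponents, as it does for capacity?

The answers involve the quantities
\begin{equation}\label{eq:B}
  \bar B_Q=\min_{Q'\in\hull}\max_{x,x'}D\big(Q(\cdot|x)\,\|\,Q'(\cdot|x')\big),
  \qquad B_*=\min_{Q\in\hull}\bar B_Q ,
\end{equation}
and
\begin{equation}\label{eq:c}
  c(x,y)=-\log\max_\ell Q_\ell(y|x),\qquad
  h_-=\min_{x,y}c(x,y)>0,\qquad h_+=\max_{x,y}c(x,y).
\end{equation}
The number $c(x,y)$ is what it costs the jammer to \emph{aim} at the output $y$
when the input is $x$. We prove three results.

First, the reliability function $E_\kappa(R)$ with a key of rate $\kappa$
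satisfies
\[
  \min\{B_*(1-R/C_*),\ \kappa+h_-\}\le E_\kappa(R)\le
  \min\{B_*(1-R/C_*),\ \kappa+h_+\}
\]
(Theorem~\ref{thm:worst}). It is therefore $B_*(1-R/C_*)$ at all rates for random
codes, and at all high rates for deterministic codes. At low rates, deterministic
codes can be strictly worse. In Section~\ref{sec:examples} we give a channel on
which their exponent tends to zero as the noise is \emph{reduced}.

Second, we determine the opportunistic region for all rates and all key sizes
(Theorem~\ref{thm:region}). With a long key, its corner has the product form
$\bar B_{Q_\ell}(1-R_\ell/C_{Q_\ell})$. With a short key, the product form can
fail, and the corner is the value of a finite-dimensional optimization.

Third, with an unlimited key, one scheme needs about $\log M/C_Q+\log(1/\varepsilon)/\bar B_{Q'}$
uses to deliver one of $M$ messages with error $\varepsilon$. Here $Q$ and $Q'$ are
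the time averages of the realized channels in the two parts of the transmission
(Theorem~\ref{thm:individual}). The channels may even be chosen adaptively. The
remainder is of order $\sqrt{N\log N}$. The closest earlier result is that of
Lomnitz and Feder~\cite{LF}, who attain the first term with a remainder of order
$N^{3/4}$, up to logarithms. Their scheme needs only low-rate feedback and allows
zero transition probabilities.

Several ideas are borrowed. The division into message and control modes is due to
Yamamoto and Itoh~\cite{YI}. Signalling a rejection while data is still expected
goes back to Kudryashov~\cite{Kudryashov}; see also~\cite{NGZC}. Drawing
randomness from the fed-back outputs is the idea of~\cite{AC}, and our union bound
over state sequences is Ahlswede's elimination technique~\cite{Ahlswede78}.
Splitting the converse at a stopping time follows Berlin \emph{et
al.}~\cite{Berlin}. Divergences of the type~\eqref{eq:B} appear in adversarial
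hypothesis testing~\cite{BHLP,Modak}. Requiring safety for all states but progress
only for nominal ones is also the viewpoint of authentication over
AVCs~\cite{KK,BPDK}.

\subsection*{Notation}

Logarithms are binary unless written $\ln$. $\Delta(\cX)$ is the set of
distributions on $\cX$. For $P\in\Delta(\cX)$, $PQ$ is the output distribution and
$I(P,Q)$ the mutual information. The smallest transition probability in $\cQ$ is
$\lambda$, and $\Lambda=\log(1/\lambda)$. $\EE_s$ denotes expectation under the
state sequence $s$, and $\EE_Q$ under the DMC $Q$. A DMC in $\hull$ is the same as
the AVC driven by independent random states, so a bound valid for every $s$ is also
valid for it.

\section{Opportunistic lengths and error exponents}\label{sec:model}

\begin{definition}[Coding scheme]
A coding scheme has a message $W\in\{1,\dots,M\}$ and a key $U$, which is uniform
on $\{1,\dots,Z\}$ and known to both terminals. The input at time $t$ is
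$X_t=f_t(W,U,Y^{t-1})$. Communication ends at a stopping time $\tau\ge1$ of
$(U,Y^t)$, and the decision $\hat W$ is a function of $(U,Y^\tau)$. The scheme is
\emph{deterministic} if $Z=1$. Expected lengths refer to a uniform message.
\end{definition}

\begin{definition}[Probability of error]
The probability of error is
\[
  P_e=\sup_{w,s}\PP_s(\tau<\infty,\ \hat W\ne w\mid W=w).
\]
For $F>0$ and $K\in[0,\infty]$, an \emph{$(F,K)$-sequence} is a sequence of schemes
with $M=2^n$, $Z\le2^{nK}$ and $P_e\le2^{-nF}$ for all large $n$.
\end{definition}

\begin{definition}[Reliability function]
A number $T$ is \emph{achievable in the worst case} if some $(F,K)$-sequence has
$\limsup_n\sup_s\EE_s[\tau]/n\le T$. The reliability function $E_\kappa(R)$ is the
supremum of all $E$ for which $1/R$ is achievable in the worst case with $F=E/R$
and $K=\kappa/R$.
\end{definition}

\begin{definition}[Opportunistic region]
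A vector $(T_1,\dots,T_L)$ is \emph{opportunistically achievable} if some
$(F,K)$-sequence has $\limsup_n\EE_{Q_\ell}[\tau]/n\le T_\ell$ for all $\ell$. The
corresponding rates are $R_\ell=1/T_\ell$ and the error exponents are
$E_\ell=F/T_\ell$.
\end{definition}

\begin{remark}
Adding a channel of $\hull$ to the family changes neither $\hull$, nor $c$, nor
$P_e$. The last definition therefore covers any finite list of nominal channels in
$\hull$.
\end{remark}

\subsection*{Operational interpretation}

A link is expected to behave like one of $Q_1,\dots,Q_L$, and it should run as fast
as that channel permits. However, nobody can promise that the channel will stay
put. In the opportunistic problem a change of channel may delay the message, but it
must not cause a wrong message to be accepted. In the worst-case problem the delay
must be guaranteed as well. Unlike in~\cite{MT}, the message size is fixed, and the
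rate adapts through the length alone.

\subsection*{An outer bound on the worst-case length}

We use two elementary facts. First, fix a message, a key value and outputs $y^t$.
These determine the inputs $x^t$. If the jammer picks each $s_i$ to maximize
$Q_{s_i}(y_i|x_i)$, then this key value and these outputs occur with probability
\begin{equation}\label{eq:aim}
  Z^{-1}\,2^{-\sum_{i\le t}c(x_i,y_i)},
\end{equation}
and no state sequence makes them more likely. Second, let $p$ be a probability
measure and $\nu$ a measure of total mass at most $m\ge1$. By the log-sum
inequality, every event $A$ satisfies
\begin{equation}\label{eq:dp}
  \EE_p\log\frac p\nu\ \ge\ p(A)\log\frac1{\nu(A)}-\log m-1 .
\end{equation}

\begin{proposition}\label{prop:outer}
If $C_*>0$ and $T$ is achievable in the worst case, then
\[
  T\ge\max\{1/C_*+F/B_*,\ (F-K)/h_+\}.
\]
\end{proposition}

\begin{proof}
The scheme stops by time $nT+o(n)$ on some key value and output sequence. Apply
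\eqref{eq:aim} to a message other than the decision taken there. This gives
$F\le K+h_+T$.

For the other bound, let $Q^*$ attain $C_*$, and let $(Q,Q')$ attain the two minima
in~\eqref{eq:B}. Fix $\eta>0$ and put $N_1=\lfloor(1-\eta)n/C_*\rfloor$. Use the
channel $Q^*$ up to time $N_1$ and $Q$ afterwards. By the strong converse for DMCs
with feedback~\cite{Wolfowitz}, any guess of $W$ from $(U,Y^{N_1\wedge\tau})$ is
correct with probability $o(1)$. Hence $\PP(\tau\le N_1)=o(1)$. Moreover, if $W'$
is drawn from the posterior of $W$ given $(U,Y^{N_1\wedge\tau})$, then
$\PP(\hat W\ne W')=1-o(1)$.

Consider a second law, which agrees with the first up to time $N_1$ and then sends
the inputs of $W'$ through $Q'$. Under it, $(W',U,Y^\tau)$ is a run of the scheme
with random states, so $\hat W\ne W'$ has probability at most $2^{-nF}$. The
divergence between the two laws is at most $B_*\EE[(\tau-N_1)^+]$. By
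\eqref{eq:dp}, it is at least $(1-o(1))nF$. Therefore
$\EE[\tau]\ge(1-o(1))(N_1+nF/B_*)$. Let $\eta\to0$.
\end{proof}

\section{The coding scheme}\label{sec:scheme}

We first describe a single \emph{attempt}, which ends with a decision or an
erasure. Attempts are combined in Section~\ref{sec:length}.

\subsection{Parameters of the coding scheme}

\begin{definition}[Plan]
A \emph{plan} consists of durations $t_m,t_c\ge0$ for the message and control
modes, a finitely valued random pair $V=(P,X^R)\in\Delta(\cX)\times\cX$, and a
random triple $(X^A,X^0,X^1)\in\cX^3$. Its \emph{length} is $t_m+t_c$. For
$Q\in\hull$ and $j=0,1$, define
\begin{align*}
  I&=\EE\,I(P,Q), &
  a&=\EE\sum_{x,y}P(x)Q(y|x)\,c(x,y),\\
  d&=\min_{Q'\in\hull}\EE\,D\big(PQ\,\|\,Q'(\cdot|X^R)\big), &
  b&=\EE\sum_yPQ(y)\,c(X^R,y),\\
  d^j&=\min_{Q'\in\hull}\EE\,D\big(Q(\cdot|X^A)\,\|\,Q'(\cdot|X^j)\big), &
  b^j&=\EE\sum_yQ(y|X^A)\,c(X^j,y).
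\end{align*}
The plan is \emph{feasible for $Q$} if
\begin{align}
  t_mI&\ge1, \tag{C0}\\
  t_cd^1&\ge F, \tag{C1}\\
  t_ma+t_cb^1&\ge F-K, \tag{C2}\\
  t_md+t_cd^0&\ge F, \tag{C3}\\
  t_mb+t_c\min\{b^0,d^0\}&\ge F-K. \tag{C4}
\end{align}
Let $T^*(Q)$ be the infimum of the lengths of such plans, with $T^*(Q)=\infty$ if
there is none.
\end{definition}

Condition (C0) lets the message through. Conditions (C1) and (C2) protect against
a decoding error made at the end of the message mode, and (C3) and (C4) against one
made at its start. In (C1) and (C3) the jammer plays random states. In (C2) and
(C4) it guesses the key and aims at particular outputs.

All eight quantities lie in $[0,\Lambda]$. They depend on $V$ only through
$\EE H(PQ)$ and the numbers $\EE[P(x)\mathbf 1\{X^R=x'\}]$. By Carath\'eodory's
theorem, any distribution of $V$ can be replaced by one with at most $|\cX|^2+1$
values. Thus $T^*(Q)$ is a single-letter quantity.

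Let $\cN$ be either a singleton $\{Q\}\subset\hull$ or the whole of $\hull$. A plan
is \emph{feasible for $\cN$} if (C0)--(C4) hold after each of the eight quantities
is replaced by its minimum over $Q\in\cN$. Put $C_\cN=\min_{\cN}C_Q$ and
$B_\cN=\min_{\cN}\bar B_Q$. Since $\max_xD(Q(\cdot|x)\|q)\ge C_Q$ for every
distribution $q$, we have $B_\cN\ge C_\cN$.

\begin{lemma}\label{lem:simple}
If $C_\cN>0$, some plan of length $\max\{1/C_\cN+F/B_\cN,\ (F-K)/h_-\}$ is feasible
for $\cN$. Every plan feasible for $Q$ has length at least
$\max\{1/C_Q+F/\bar B_Q,\ (F-K)/h_+\}$.
\end{lemma}

\begin{proof}
Mutual information is concave in $P$ and convex in $Q$, and divergence is jointly
convex. By the minimax theorem, some constant $P$ has $I\ge C_\cN$ on $\cN$, and
some triple with $X^0=X^1$ has $d^0=d^1\ge B_\cN$ on $\cN$. Take $t_m\ge1/C_\cN$
and $t_c\ge F/B_\cN$ with the stated sum. All conditions hold, since
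$a,b,b^0,b^1\ge h_-$. The lower bound follows from (C0), (C1) and (C2).
\end{proof}

Multiplying both durations of a feasible plan by a factor greater than one makes
all five inequalities strict. Fix such a \emph{strictly feasible} plan for $\cN$.
We may assume $K\le F$, since a longer key is not needed. Until the end of
Section~\ref{sec:error}, the eight symbols denote the minima over $\cN$.

Fix small $\delta,\eta>0$. Round $t_m$ and $t_c$ up to multiples of $\delta$, and
put $J_m=t_m/\delta$, $J=(t_m+t_c)/\delta$ and $k=\lceil\delta n\rceil$. The key
size is $Z=2^{\lfloor nK\rfloor}$. The message is cut into $J_m$ pieces of at most
$\lceil n/J_m\rceil$ bits.

\subsection{Operation of the coding scheme}

An attempt consists of blocks $0,1,\dots,J$, each of length $k$. In block $0$ a
fixed letter is sent, only to produce random outputs. Each later block has a
\emph{seed}, which is known to both terminals and is drawn as follows.
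\begin{enumerate}
\item \textbf{A message block} ($1\le j\le J_m$). The seed contains $k$ independent
copies of $V$ and a codebook for piece $j$. Given these copies, all codeword letters
are independent, and each is drawn from the distribution $P$ of its position.
\item \textbf{A control block} ($j>J_m$). The seed contains $k$ independent copies
of $(X^A,X^0,X^1,\Theta)$, where $\Theta$ is uniform on $\{1,\dots,J_m\}$ and
independent of the triple.
\end{enumerate}

The transmitter is \emph{in step} as long as all pieces have been decoded
correctly; feedback tells it whether this is so. While in step, it sends the
codeword of piece $j$ in a message block and the letters $X^A$ in a control block.
Suppose that piece $i$ is the first to be decoded wrongly. Then the transmitter
sends the letters $X^R$ in all later message blocks. In control blocks it sends
$X^1$ at positions with $\Theta<i$, and $X^0$ elsewhere.

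The receiver tests every block $j\ge1$. Call an empirical distribution
\emph{typical} if it is within total variation $\eta$ of the distribution produced
by an in-step transmitter and some $Q\in\cN$.
\begin{enumerate}
\item A message block \emph{passes} if exactly one codeword has a typical joint
empirical distribution with the copies of $V$ and the outputs. That codeword gives
the decoded piece.
\item A control block \emph{passes} if the seed letters and the outputs have a
typical joint empirical distribution.
\end{enumerate}
If a block does not pass, the attempt is erased. Otherwise the decoded pieces form
the decision.

\subsection{Choice of seeds}

The key may be far too short to supply the seeds. Instead, the seed of block $j$ is
read from a public table, indexed by the \emph{history}: the key value and all
outputs of blocks $0,\dots,j-1$. We draw all table entries independently, and show
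that some realization works for all messages and all state sequences.

\subsection{Consequences of the choice of parameters}

Suppose that the transmitter falls out of step in block $i$, and put
$\theta=(i-1)/J_m$. For $j>i$ define
\[
  (b_j,d_j)=
  \begin{cases}
    (b,\ d), & j\le J_m,\\
    \big(\theta b^1+(1-\theta)b^0,\ \theta d^1+(1-\theta)d^0\big), & j>J_m.
  \end{cases}
\]

\begin{lemma}\label{lem:block}
Given $\gamma>0$, the following hold for small $\eta$ and large $n$, uniformly over
the message and the states in block $j$. Probabilities include the random choice
of the seed.
\begin{enumerate}
\item[(a)] If the transmitter is in step and the average of the channels in the
block lies in $\cN$, then with probability $1-o(1)$ the block passes and no piece is
decoded wrongly in it.
\item[(b)] If the transmitter is out of step, the block passes with probability at
most $2^{-k(d_j-\gamma)}$.
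\item[(c)] Suppose that the block passes. Then the sum of $c(X_t,Y_t)$ over the
block is at least $k(b_j-\gamma)$ if the transmitter is out of step. It is at least
$k(a-\gamma)$ in a message block that is sent in step and decoded correctly.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the method of types~\cite{CK}.

(a) The letters are independent, and their mean empirical distribution is the one
produced by the average channel. Hence the true empirical distribution is typical
with probability $1-o(1)$. Any other codeword is independent of the outputs given
the copies of $V$. It is typical with probability at most $2^{-k(I-\gamma')}$,
where $\gamma'\to0$ as $\eta\to0$. Since (C0) is strict, a union bound over the
codebook applies.

(b) Let $V'$ be the seed letter, that is, $V$ or $(X^A,X^0,X^1,\Theta)$. Let $\mu$
be its distribution and $x(v)$ the input sent when $V'=v$. The pairs $(V'_t,Y_t)$
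are independent with distributions $\mu(v)Q_{s_t}(y|x(v))$. Fix a joint type of
$(s_t,V'_t,Y_t)$, and let $G$ be its marginal on $(v,y)$. By convexity of
divergence, its probability is at most $2^{-kD(G\|G')}$. Here
$G'(v,y)=\mu(v)Q'(y|x(v))$, and $Q'\in\hull$ is the average channel of the block.
If the block passes, $G$ is within $\eta$ of an in-step distribution, whose
divergence from $G'$ is at least $d_j$. The claim follows from uniform continuity,
as there are only polynomially many types.

(c) Each sum is $k$ times a linear function of a typical empirical distribution.
\end{proof}

\section{Performance analysis}

\subsection{Some preliminary results}

\begin{lemma}\label{lem:hash}
Let $\xi_h\in[0,1]$ be independent with $\EE\xi_h\le z$, and let $0\le p_h\le p^*$.
With probability at least $1-e^{-n^2}$,
\[
  \sum_hp_h\xi_h\le2z\sum_hp_h+n^2p^*.
\]
\end{lemma}

\begin{proof}
Since $e^u\le1+2u$ on $[0,1]$, we have
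$\EE\exp(p_h\xi_h/p^*)\le\exp(2zp_h/p^*)$. Apply Markov's inequality to the
product.
\end{proof}

In our applications, $h$ runs over a set of histories and $p_h$ is the probability
of $h$. The variable $\xi_h$ is the probability of some event in the next block,
given $h$ and its table entry. We condition on the tables of the earlier blocks.
Then the $p_h$ are fixed and the $\xi_h$ are independent. The lemma is applied
$2^{O(n)}$ times: for each message, each state sequence, and each pair of block
indices. For large $n$, one choice of tables therefore satisfies all the resulting
inequalities. Fix that choice.

\subsection{Probability of error}\label{sec:error}

\begin{proposition}\label{prop:attempt}
For small $\delta$ and $\eta$ and large $n$, an attempt ends in a wrong decision
with probability at most $2^{-nF-1}$, for every message and every state sequence.
If the average channel of every block lies in $\cN$, the attempt is erased with
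probability $o(1)$, uniformly.
\end{proposition}

\begin{proof}
We begin with erasures. Because of block $0$, every history has probability at most
$2^{-kh_-}$. Apply Lemmas~\ref{lem:hash} and~\ref{lem:block}(a) to the histories in
which nothing has yet gone wrong. The first failure occurs in block $j$ with
probability at most $o(1)+n^22^{-kh_-}$. Sum over $j$.

Now fix a message, a state sequence and $i\le J_m$. For $j\ge i$, let $A_j$ be the
probability that blocks $1,\dots,j$ pass and that piece $i$ is the first wrong one.
By~\eqref{eq:aim} and Lemma~\ref{lem:block}(c), each history counted in $A_j$ has
probability at most
\[
  p^*_j=Z^{-1}\,2^{-k[(i-1)(a-\gamma)+\sum_{i<l\le j}(b_l-\gamma)]}.
\]
Lemmas~\ref{lem:hash} and~\ref{lem:block}(b) give the recursion
\[
  A_i\le1,\qquad A_j\le2\cdot2^{-k(d_j-\gamma)}A_{j-1}+n^2p^*_{j-1}.
\]
Unrolling it,
\begin{equation}\label{eq:unroll}
  A_J\le2^J\,2^{-k\sum_{l>i}(d_l-\gamma)}
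   +2^Jn^2\sum_{j>i}p^*_{j-1}\,2^{-k\sum_{l>j}(d_l-\gamma)}.
\end{equation}
The first term corresponds to a jammer who never aims. Term $j$ corresponds to one
who aims at a particular history up to block $j$ and then gives up.

To evaluate~\eqref{eq:unroll}, define two step functions on $[0,t_m+t_c]$. The pair
$(\mathsf b(u),\mathsf d(u))$ equals $(a,0)$ for $u<\theta t_m$, equals $(b,d)$ for
$\theta t_m\le u<t_m$, and equals $(b_J,d_J)$ for $u\ge t_m$. Put
\[
  G_0=\int\mathsf d,\qquad
  G(t)=K+\int_0^t\mathsf b+\int_t^{t_m+t_c}\mathsf d
  \quad(\theta t_m\le t\le t_m+t_c).
\]
These integrals differ from the sums in~\eqref{eq:unroll} only in blocks $i$ and
$j$. Hence
\[
  -\tfrac1n\log A_J\ \ge\ \min\{G_0,\min_tG(t)\}-2\delta\Lambda-\gamma(t_m+t_c)-o(1).
\]
The plan is feasible for some $F'>F$ that does not depend on $\delta$. By
(C1)--(C4),
\begin{align*}
  G_0&=\theta\,t_cd^1+(1-\theta)(t_md+t_cd^0)\ge F',\\
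  G(t_m)&\ge\theta\,t_cd^1+(1-\theta)(K+t_mb+t_cd^0)\ge F',\\
  G(t_m+t_c)&=\theta(K+t_ma+t_cb^1)+(1-\theta)(K+t_mb+t_cb^0)\ge F'.
\end{align*}
Also $G(\theta t_m)\ge G_0$. The function $G$ is linear on each side of $t_m$, so
$G\ge F'$ throughout. Choose $\delta$ and $\gamma$ small, and sum over $i$.
\end{proof}

\subsection{Expected length of communication}\label{sec:length}

\begin{proposition}\label{prop:ach}
The vector $(T^*(Q_1),\dots,T^*(Q_L))$ is opportunistically achievable. If $C_*>0$,
the length of any plan feasible for $\hull$ is achievable in the worst case.
\end{proposition}

\begin{proof}
For each $\ell$ with $C_{Q_\ell}>0$, take a strictly feasible plan for $\{Q_\ell\}$
whose length is close to $T^*(Q_\ell)$. Communication proceeds in epochs. Each
epoch starts by sending every input letter $\lceil\sqrt n\rceil$ times. Both
terminals form the maximum likelihood estimate of $\ell$ among these channels. The
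first epoch then runs the attempt built from the corresponding plan.

After an erasure a new epoch starts. A jammer can force many erasures, so later
attempts must be more reliable. Epoch $r\ge2$ uses an attempt with $K=0$ and with
$n$ replaced by $rn$, built from the plan of Lemma~\ref{lem:simple} with its
durations doubled. Its length is $O(rn)$.

The states do not depend on the outputs, and the key is used only in the first
attempt. Proposition~\ref{prop:attempt} therefore applies to each epoch given all
earlier outputs, whatever the estimate is. Thus, for large $n$,
\[
  P_e\le2^{-nF-1}+\sum_{r\ge2}2^{-rnF}\le2^{-nF}.
\]
Under $Q_\ell$, each epoch uses the right estimate and avoids erasure with
probability $1-o(1)$, uniformly in $r$. Epochs $r\ge2$ thus add $o(n)$ to the
expected length. It follows that $\limsup_n\EE_{Q_\ell}[\tau]/n$ exceeds the length
of the plan by at most $3\delta$. A diagonal argument removes the slack.

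For the second claim, omit the training and use $\cN=\hull$. The bound on the
erasure probability then holds for every state sequence.
\end{proof}

\subsection{Converse}

\begin{proposition}\label{prop:conv}
For every $(F,K)$-sequence and every $Q\in\hull$,
$\liminf_n\EE_Q[\tau]/n\ge T^*(Q)$.
\end{proposition}

\begin{proof}
We extract a plan from the scheme. Pass to a subsequence along which
$\EE_Q[\tau]=O(n)$. Let $W$ be uniform and let the channel be $Q$. Write $\pi_t$
for the posterior of $W$ given $(U,Y^t)$, and put
\[
  x_t(w)=f_t(w,U,Y^{t-1}),\qquad c_t(w)=\sum_{i\le t}c(x_i(w),Y_i).
\]
After time $\tau$, let all messages send the same letter.

\emph{Step 1: the end of the message mode.} Let $\sigma$ be the smallest of $\tau$,
$n^2$, and the first time at which $\pi_t(W)\ge n^{-4}$. One channel use multiplies
a posterior probability by at most $1/\lambda$, so $\pi_\sigma(W)\le n^{-4}/\lambda$
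for large $n$. Also
\begin{equation}\label{eq:list}
  \PP\big(\pi_\sigma(W)<n^{-4}\big)\le\PP(\tau>n^2)+\PP(\hat W\ne W)+n^{-4}=o(1).
\end{equation}

\emph{Step 2: two competing messages.} Let $W^0$ be uniform and independent of
everything else. To define $W^1$, put $\Gamma_t=\{w:c_t(w)\le c_t(W)\}$. Given
$(U,Y^t)$, the message has law $\pi_t$, so $\PP(\pi_t(\Gamma_t)<n^{-3})\le n^{-3}$
for each $t$. Hence $\pi_\sigma(\Gamma_\sigma)\ge n^{-3}$ with probability at least
$1-1/n$. In that case, draw $W^1$ from $\pi_\sigma$ conditioned on
$\Gamma_\sigma\setminus\{W\}$, a set of mass at least $n^{-3}/2$. Otherwise put
$W^1=W$. Then $\PP(\hat W\ne W^j)=1-o(1)$ for $j=0,1$. Moreover,
\begin{gather}
  c_\sigma(W^1)\le c_\sigma(W),\label{eq:cheap}\\
  \PP(W^1=w,\sigma=t,U=u,Y^t=y^t)\le3n^3\,\PP(W=w,U=u,Y^t=y^t).\label{eq:density}
\end{gather}

\emph{Step 3: the plan.} Let $P_t$ be the conditional law of $X_t$ given
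$(U,Y^{t-1})$ and the event $\{\sigma\ge t\}$. Put $t_m=\EE[\sigma]/n$ and
$t_c=\EE[\tau-\sigma]/n$. Define the laws of $V$ and of the triple by requiring,
for all bounded $\phi$ and $\psi$, that
\begin{align*}
  nt_m\,\EE\phi(V)&=\EE\sum_{t\le\sigma}\phi\big(P_t,x_t(W^0)\big),\\
  nt_c\,\EE\psi(X^A,X^0,X^1)&=\EE\sum_{\sigma<t\le\tau}\psi\big(X_t,x_t(W^0),x_t(W^1)\big).
\end{align*}
Given $(W^0,U,Y^{t-1})$ and $\sigma\ge t$, the pair $(X_t,Y_t)$ has law
$P_t(x)Q(y|x)$. For $t>\sigma$, given the past and all three messages, $Y_t$ has law
$Q(\cdot|X_t)$. We show that this plan satisfies (C0)--(C4) with the right sides
multiplied by $1-o(1)$.

\emph{Step 4: condition (C0).} At most $n^4$ messages have $\pi_\sigma(w)\ge n^{-4}$.
By~\eqref{eq:list} and Fano's inequality for lists,
$I(W;\sigma,Y^\sigma\mid U)\ge n-o(n)$. Now reveal $Y_t$ and the indicator of
$\{\sigma=t\}$ alternately, and apply the chain rule. The outputs contribute
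$nt_mI$, and the indicators at most $H(\sigma)\le2\log n$.

\emph{Step 5: conditions (C1) and (C3).} Fix $Q',Q''\in\hull$. For $t\le n^2$ and a
complete output sequence $y$ of length at least $t$, define
\[
  \nu(w,t,u,y)=2^{-n}Z^{-1}\prod_{i\le t}Q''(y_i|x_i(w))\prod_{i>t}Q'(y_i|x_i(w)).
\]
For each $t$, this is part of the law of the scheme under random states. So $\nu$
has total mass at most $n^2$, and gives mass at most $n^22^{-nF}$ to the event
$\{\hat W\ne w\}$. Let $p^j$ be the law of $(W^j,\sigma,U,Y^\tau)$. By
\eqref{eq:dp},
\[
  \EE\log(p^j/\nu)\ge(1-o(1))nF,
\]
uniformly in $Q'$ and $Q''$. Split the left side at time $\sigma$. Conditioning on
$W$ can only increase the part after $\sigma$, so that part is at most
\begin{equation}\label{eq:after}
  nt_c\,\EE\,D\big(Q(\cdot|X^A)\,\|\,Q'(\cdot|X^j)\big).
\end{equation}
For $j=1$ take $Q''=Q$. By~\eqref{eq:density}, the part up to $\sigma$ is at most
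$\log(3n^3)$. Minimizing over $Q'$ gives (C1).

For $j=0$ we have
$\PP(\sigma=t,U=u,Y^t=y^t)\le Z^{-1}\prod_{i\le t}P_iQ(y_i)$. Hence the part up to
$\sigma$ is at most $nt_m\EE D(PQ\|Q''(\cdot|X^R))$. Minimizing over $Q'$ and $Q''$
gives (C3).

\emph{Step 6: conditions (C2) and (C4).} These are trivial unless $F>K$. By
\eqref{eq:aim}, $c_\tau(w)\ge n(F-K)$ whenever $w\ne\hat W$. Since $c\ge0$, we get
\[
  \EE\,c_\tau(W^j)\ge(1-o(1))\,n(F-K),\qquad j=0,1.
\]
For $j=1$, by~\eqref{eq:cheap}, the left side is at most $n(t_ma+t_cb^1)$. This
gives (C2). For $j=0$ it equals $n(t_mb+t_cb^0)$, which gives the first half of
(C4).

For the second half, fix a value $\omega=(w,t,u,y^t)$ of $(W^0,\sigma,U,Y^\sigma)$.
Let $\nu_\omega$ be the law of the remaining outputs when $w$ is sent through $Q'$.
The jammer may aim at $(u,y^t)$ and use $Q'$ afterwards. By~\eqref{eq:aim},
\[
  \nu_\omega(\hat W\ne w)\le2^{-n(F-K)+c_t(w)}.
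\]
Let $D_\omega$ be the divergence of the true conditional law from $\nu_\omega$. By
\eqref{eq:dp},
\[
  D_\omega+c_t(w)\ge\PP(\hat W\ne W^0\mid\omega)\,n(F-K)-1.
\]
Take expectations. The mean of $c_\sigma(W^0)$ is $nt_mb$, and the mean of
$D_\omega$ is at most~\eqref{eq:after} with $j=0$. Minimizing over $Q'$ completes
(C4).

Multiplying the durations by $1+o(1)$ now gives a feasible plan. Since
$t_m+t_c=\EE_Q[\tau]/n$, the proposition follows.
\end{proof}

\subsection{Error exponent region}

Propositions~\ref{prop:ach} and~\ref{prop:conv} give the following result.

\begin{theorem}\label{thm:region}
For every $F>0$ and $K\in[0,\infty]$, the opportunistic region is the
hyper-rectangle
\[
  \{(T_1,\dots,T_L):T_\ell\ge T^*(Q_\ell),\ \ell=1,\dots,L\}.
\]
\end{theorem}

In particular, let $K\ge F$. By Lemma~\ref{lem:simple},
$T^*(Q)=1/C_Q+F/\bar B_Q$. The rates and exponents at the corner then satisfy
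\[
  E_\ell=\bar B_{Q_\ell}(1-R_\ell/C_{Q_\ell}),\qquad\ell=1,\dots,L.
\]
The same formula holds without a key whenever its right side is at most $h_-$.

\subsection{Reliability function}

Combine Proposition~\ref{prop:outer} with Lemma~\ref{lem:simple} and
Proposition~\ref{prop:ach} for $\cN=\hull$, and substitute $T=1/R$, $F=E/R$ and
$K=\kappa/R$.

\begin{theorem}\label{thm:worst}
For $0<R<C_*$ and $\kappa\in[0,\infty]$,
\[
  \min\{B_*(1-R/C_*),\ \kappa+h_-\}\le E_\kappa(R)\le
  \min\{B_*(1-R/C_*),\ \kappa+h_+\}.
\]
In particular, $E_\kappa(R)=B_*(1-R/C_*)$ for all $R$ if $\kappa\ge B_*-h_-$. For
deterministic codes, the same equality holds whenever $R\ge C_*(1-h_-/B_*)$. If $c$
is constant, the two bounds agree for all $R$ and $\kappa$.
\end{theorem}

\begin{remark}
The proof of the bound $B_*(1-R/C_*)$ uses only the error probability averaged over
the messages. Wherever $E_\kappa(R)$ equals this bound, it is therefore also the
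reliability function for average error.
\end{remark}

\section{Individual channel sequences}\label{sec:individual}

We now allow unlimited common randomness and a stronger jammer. The channel
$Q^{(t)}\in\hull$ used at time $t$ may depend on the message and on all earlier
inputs, outputs and random draws. Let $Q^{(k,n]}$ be the average of
$Q^{(k+1)},\dots,Q^{(n)}$. Terms that involve an empty average are read as zero.

\begin{theorem}\label{thm:individual}
For all $M,N\ge2$ and $\varepsilon,\delta\in(0,1/2)$, there is a scheme that
decides by time $N$ or else erases, with the following properties against every
such jammer.
\begin{enumerate}
\item[(a)] The probability of a wrong decision is at most $\varepsilon$.
\item[(b)] With probability at least $1-\delta$, the following holds for every
$n\le N$. Either the message has been decoded correctly by time $n$, or there is
$k\le n$ with
\[
  k\,C_{Q^{(0,k]}}\le\log M+r\qquad\text{and}\qquad
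  (n-k)\,\bar B_{Q^{(k,n]}}\le\log(1/\varepsilon)+r .
\]
\end{enumerate}
Here $r=r_0\sqrt{N\log(N/\delta)}$, and $r_0$ depends only on $\cQ$.
\end{theorem}

To adapt the input distribution, one has to learn the channel from input-output
pairs, and the receiver does not know the inputs. We avoid this difficulty by
letting \emph{every message run its own learning algorithm}. The receiver simulates
all of them.

The algorithm is exponential weighting for bandits with experts~\cite{ACFS}, with
Neu's implicit exploration~\cite{Neu}. Since our gains depend on the expert, we
include the proof. Each expert $e$ in a finite set $\mathcal E$ has a distribution
$P_e$ on a finite set $\mathcal A$ of actions, and a gain
$g_e(\alpha,y)\in[-\Lambda,\Lambda]$. At time $t$ the learner draws an expert $e_t$
and then an action $\alpha_t\sim P_{e_t}$. It observes
$Y_t\sim Q^{(t)}(\cdot|\alpha_t)$, and adds $g_{e_t}(\alpha_t,Y_t)$ to its
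\emph{score}.

\begin{lemma}\label{lem:bandit}
There is a learner such that, with probability at least $1-O(\delta)$, for all
$n\le N$ and all $e$, its score at time $n$ is at least
\[
  \sum_{t\le n}\sum_{\alpha,y}P_e(\alpha)Q^{(t)}(y|\alpha)g_e(\alpha,y)
  -O\big(\sqrt{N\ln(|\mathcal E|/\delta)}\big).
\]
The constants depend only on $\Lambda$ and $|\mathcal A|$.
\end{lemma}

\begin{proof}
Use the losses $l_e=(\Lambda-g_e)/(2\Lambda)\in[0,1]$. Let $L_t(e)$ be the mean of
$l_e$ under $P_e$ and $Q^{(t)}$. Put $\eta=\sqrt{\ln(|\mathcal E|/\delta)/N}$. Draw
$e_t$ from $p_t(e)\propto\exp(-\eta\sum_{i<t}\hat l_i(e))$, where
\[
  \hat l_t(e)=\frac{P_e(\alpha_t)\,l_e(\alpha_t,Y_t)}{\bar P_t(\alpha_t)+\eta},
  \qquad\bar P_t=\sum_ep_t(e)P_e .
\]
Put $u_t=\eta/(\bar P_t(\alpha_t)+\eta)$. Then $\langle p_t,\hat l_t\rangle\le1$ and
$\eta\hat l_t(e)\le u_t\le1$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
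the usual bound
\[
  \sum_{t\le n}\langle p_t,\hat l_t\rangle\le
  \sum_{t\le n}\hat l_t(e)+\frac{\ln|\mathcal E|}\eta+\frac12\sum_{t\le n}u_t .
\]
Given the past, $u_t$ has mean at most $\eta|\mathcal A|$, and
$\langle p_t,\hat l_t\rangle$ has mean at least
$\langle p_t,L_t\rangle-\eta|\mathcal A|$. The learner's actual loss has mean
$\langle p_t,L_t\rangle$. These three variables lie in $[0,1]$. By the maximal
Azuma inequality, with probability $1-O(\delta)$ their partial sums stay within
$O(\eta N)$ of the sums of their conditional means.

Finally, $e^x\le1+x+x^2$ on $[0,1]$, and $(1-u)(1+u)\le1$. Hence
$\exp(\eta\hat l_t(e))$ has conditional mean at most $\exp(\eta L_t(e))$. By
Ville's inequality, with probability at least $1-\delta$,
$\sum_{t\le n}\hat l_t(e)\le\sum_{t\le n}L_t(e)+\eta N$ for all $n$ and $e$.
Combining these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
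In both modes, the experts are indexed by the points $Q$ of a $1/N$-net of $\hull$.
Thus $\ln|\mathcal E|=O(\ln N)$.

\emph{Message mode.} The actions are input letters. Expert $Q$ uses a capacity
achieving distribution $P_Q$ and the gain $\log(Q(y|x)/P_QQ(y))$. Each message runs
a learner with independent common randomness, fed with its own actions and the
actual outputs. The actions of the true message are transmitted. The mode ends when
some score reaches $\log(M/\delta)$, and a message with such a score becomes the
tentative decision.

For a wrong message, the current draw is independent of $Y_t$ given the past. Also
$\sum_xP_Q(x)Q(y|x)/P_QQ(y)=1$ for every $y$. So $2^{\text{score}}$ is a martingale
of mean one. By Ville's inequality and a union bound, the probability that any wrong
message reaches the threshold is at most $\delta$.

\emph{Control mode.} The actions are pairs $(x,x')$, and both terminals run the
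same learner. The transmitter sends $x$ if the tentative decision is right, and
$x'$ otherwise. By the minimax theorem, for each $Q$ there is a distribution $\mu$
on pairs such that
\[
  \min_{Q'\in\hull}\EE_\mu D\big(Q(\cdot|x)\,\|\,Q'(\cdot|x')\big)=\bar B_Q .
\]
Let $Q'$ attain this minimum. Expert $Q$ uses $\mu$ and the gain
$\log(Q(y|x)/Q'(y|x'))$. The receiver accepts when the score reaches
$\log(1/\varepsilon)$. First-order optimality of $Q'$ gives
\[
  \EE_\mu\sum_yQ''(y|x')\frac{Q(y|x)}{Q'(y|x')}\le1
  \qquad\text{for all }Q''\in\hull .
\]
If the tentative decision is wrong, $2^{\text{score}}$ is therefore a
supermartingale. Ville's inequality proves (a).

For (b), note that the mean gain of expert $Q$ on the channel $Q$ is $C_Q$ in the
message mode and $\bar B_Q$ in the control mode. Mean gains are linear in the
channel. By positivity, $C_Q$ and $\bar B_Q$ are Lipschitz on $\hull$. Let $k$ be
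the smaller of $n$ and the end of the message mode. Apply Lemma~\ref{lem:bandit} to
the true message, with the net point nearest to $Q^{(0,k]}$. Its score at time $k$
is at most $\log(M/\delta)+\Lambda$, which gives the first inequality. Suppose that
the tentative decision is right and has not been accepted by time $n$. Then the
control score is below $\log(1/\varepsilon)$, and the net point nearest to
$Q^{(k,n]}$ gives the second inequality.

The term $\log(1/\delta)$ is absorbed in $r$, since (b) is trivial when
$\log(1/\delta)>N$. Rescaling $\delta$ by a constant completes the proof.
\end{proof}

\section{Two examples}\label{sec:examples}

Consider first the example of~\cite{TT,MT}: two binary symmetric channels with
crossover probabilities $p$ and $1-p$, where $0<p<1/2$. Now the channel may switch
between them at any time. The hull contains a useless channel, so $C_*=0$ and no
delay can be guaranteed. The opportunistic problem is still meaningful. Both
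members have capacity $C=1-H(p)$, where $H$ is the binary entropy. The minimum
in~\eqref{eq:B} is attained at crossover probability $1/2$, so $\bar B=C$. The cost
$c$ is constant and equal to $-\log(1-p)$. By Theorem~\ref{thm:region} and
Lemma~\ref{lem:simple}, the best exponent at rate $R$ and key rate $\kappa$ is
\[
  \min\{C-R,\ \kappa-\log(1-p)\}
\]
on both channels. When $\kappa-\log(1-p)<C$, this is not of product form.

The second example has positive worst-case capacity. Let $\cX=\cY=\{1,2,3\}$. In
each use the jammer may pick one letter and have it replaced by another, leaving
the other two letters alone. The result then passes through a ternary symmetric
channel with total crossover probability $p\in(0,2/3)$. Again $c$ is constant and
equal to $-\log(1-p)$.

The family is invariant under permutations of the letters. By convexity, the minima
that define $C_*$ and $B_*$ are attained at symmetric channels. Their total
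crossover probabilities range from $p$ to $\beta=1/3+p/2$. For $x\ne x'$, the
divergence in~\eqref{eq:B} is convex in the two crossover probabilities, and both
partial derivatives are negative at $(\beta,\beta)$. Hence
\[
  C_*=\log3-H(\beta)-\beta,\qquad
  B_*=\Big(1-\frac{3\beta}2\Big)\log\frac{2(1-\beta)}\beta .
\]
Theorem~\ref{thm:worst} gives the whole reliability function:
\[
  E_\kappa(R)=\min\{B_*(1-R/C_*),\ \kappa-\log(1-p)\}.
\]
For $p=0.1$ we have $C_*\approx0.24$ and $B_*\approx0.72$. Deterministic codes are
limited to the exponent $0.15$, and match random codes only above $R\approx0.19$.
As $p\to0$, the exponent of random codes tends to $1-3R$, while that of
deterministic codes tends to zero. The noise is the only secret that a
deterministic code has, so removing it helps the jammer.

\section{Conclusion}

Burnashev's straight line survives arbitrary time variation of the channel. Its
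intercepts become the worst-case capacity $C_*$ and the min-max divergence $B_*$.
The line is attained without any key near capacity, and with a key it is attained
at all rates and along every individual channel sequence.

At low rates, feedback cannot always replace the key. A jammer who never sees the
outputs can still aim at one output sequence, and succeeds with exponentially small
but relevant probability. For the opportunistic problem, Theorem~\ref{thm:region}
shows that such attacks account exactly for the loss.

Our results are incomplete in one case. For the worst-case length with a short key,
a low rate and a non-constant $c$, the bounds of Theorem~\ref{thm:worst} need not
meet. Propositions~\ref{prop:ach} and~\ref{prop:conv} give sharper single-letter
bounds, but we do not claim that they coincide. The jammer can change its behaviour
between the two modes, while the terminals can hide the time at which the mode
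changes.

\begin{problem}
Determine $E_\kappa(R)$ for a general family when $\kappa+h_-<B_*(1-R/C_*)$.
\end{problem}

Families with zero transition probabilities, and jammers subject to a cost
constraint, are also left for future work.

\end{document}
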